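\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\minisec}[1]{\bigskip\noindent{\bf #1.}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{\sc Obstructions to Bounded Lettericity\\ and Geometric Griddability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which hereditary classes of graphs have bounded lettericity, and which permutation classes are geometrically griddable. There are two kinds of obstruction, which we call rings and paths. For a class defined by finitely many forbidden graphs or permutations the rings alone suffice, and it follows that both properties are decidable. Without this hypothesis the rings do not suffice: there are $2^{\aleph_0}$ minimal graph classes of unbounded lettericity. The proofs combine the sum-or-slice argument for grid classes with partial well-order and compactness.
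\end{abstract}

\section{Introduction}

A graph is a \emph{$k$-letter graph} if its vertices can be listed and labeled by $k$ letters so that the adjacency of a vertex to a later vertex depends only on their two letters. The least such $k$ is the \emph{lettericity} of the graph. Petkov\v{s}ek~\cite{Pet} introduced this parameter and proved that the $k$-letter graphs are partially well-ordered.

The counterparts for permutations are the \emph{geometric grid classes} of Albert, Atkinson, Bouvel, Ru\v{s}kuc, and Vatter~\cite{AABRV}. Such a class consists of the permutations that can be drawn on a fixed figure made of diagonals of the cells of a grid. Its subclasses, which are called \emph{geometrically griddable}, are partially well-ordered and finitely based, and they have rational generating functions. Alecu, Ferguson, Kant\'e, Lozin, Vatter, and Zamaraev~\cite{AFKLVZ} showed that a permutation class is geometrically griddable if and only if its inversion graphs have bounded lettericity.

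For coarser kinds of gridding the obstructions are known. Huczynska and Vatter~\cite{HV} proved that a permutation class is monotone griddable unless it contains all sums of $21$ or all skew sums of $12$. Vatter~\cite[Theorem 3.1]{Vat} extended this to griddings by an arbitrary class, and Atminas~\cite{Atm} gave an analogue for graphs. For lettericity there have been partial results. Ferguson and Vatter~\cite{FV} found the obstructions in classes whose prime graphs have bounded lettericity. Alecu and Lozin~\cite{AL} began a general search for obstructions and found infinitely many minimal classes of unbounded lettericity, built from \emph{chain circuits}. To our knowledge, their problem and its algorithmic counterpart have remained open:
\begin{enumerate}
\item What are the obstructions to bounded lettericity, and to geometric griddability?
\item Can these properties be decided from a finite list of forbidden graphs or permutations?
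\end{enumerate}
The answer to the first question (Theorem~\ref{thm-main}) is that a class has unbounded lettericity precisely when it contains a \emph{ring class} or arbitrarily long \emph{path classes}, both defined below. The answer to the second (Corollary~\ref{cor-decide}) is yes, because a finitely based class that contains arbitrarily long path classes must also contain a ring class (Theorem~\ref{thm-closing}). This last statement fails in general, and indeed no countable list of classes of unbounded lettericity detects all the others (Theorem~\ref{thm-circle}).

Our starting point is the alternative behind Vatter's theorem. Either a small obstacle occurs many times independently, and the copies line up to form a sum, or a bounded number of cuts destroys all copies. Rings are our sums. As is observed in \cite[Section 5]{Vat}, new cuts can create new obstacles, and in our setting this process need not end. We therefore apply the alternative only locally, in Section~\ref{sec-local}, after checking in Section~\ref{sec-obstructions} that rings and paths are obstructions. In Section~\ref{sec-main} the local griddings are assembled, which succeeds unless there are long paths. In Section~\ref{sec-closing} we close a long path into a ring, and Section~\ref{sec-circle} contains the examples. The rest of this introduction fixes terminology.

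\minisec{Structures and lettericity}
To handle graphs and permutations together, fix a finite set $K$ of \emph{colors} with an involution $\kappa\mapsto\overline{\kappa}$. A \emph{structure} is a set of vertices with a color $c(u,v)\in K$ for each ordered pair of distinct vertices, such that $c(v,u)=\overline{c(u,v)}$. A graph has two colors, both fixed by the involution. A permutation has four colors, which record whether $v$ lies northeast, northwest, southeast, or southwest of $u$ in its plot. A vertex $z$ \emph{sees a set $Y$ in one color} if $c(z,y)$ is the same for all $y\in Y$.

A \emph{class} is a set of finite structures closed under isomorphism and induced substructures. It is \emph{finitely based} if it has finitely many minimal nonmembers. Being a permutation is a condition on triples, so finitely based permutation classes are finitely based in this sense.

A \emph{decoder} is a map $d:\Sigma\times\Sigma\to K$, where $\Sigma$ is a finite alphabet. A \emph{representation} of a structure is a linear order $<$ of its vertices together with a labeling $\ell$ by $\Sigma$ such that $c(u,v)=d(\ell(u),\ell(v))$ whenever $u<v$. Thus, given $d$, each word over $\Sigma$ represents a structure. The \emph{lettericity} of a finite structure is the least size of an alphabet in a representation.

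Two letters $a,b$, possibly equal, \emph{interact} if $d(a,b)\ne\overline{d(b,a)}$. If they do not interact, the color from a vertex labeled $a$ to a vertex labeled $b$ does not depend on which comes first. The \emph{interaction graph} of $d$ joins distinct letters that interact.

\minisec{Paths and rings}
Suppose that the interaction graph of $d$ is the path $1,2,\dots,k$. The structures represented by words over this decoder form a \emph{path class}. Each of them is contained in the structure of $(12\cdots k)^n$ for some $n$, whose vertex set we write as $[k]\times[n]$. We call the sets $\{a\}\times[n]$ \emph{tracks} and the sets $[k]\times\{i\}$ \emph{layers}.

Now let $k\ge2$, let $d$ be a decoder on $\Z_k$, and let $e$ be the color function of a structure on $\Z_k$ such that, for distinct $a$ and $b$,
\[
e(a,b)\neq d(a,b)\quad\text{if and only if}\quad a=b+1.
\]
The \emph{ring} $R_n$ has vertex set $\Z_k\times[n]$, again divided into tracks and layers, and
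\[
c\big((a,i),(b,j)\big)=\begin{cases}d(a,b)&\text{if }i<j,\\ e(a,b)&\text{if }i=j.\end{cases}
\]
The substructures of $R_1,R_2,\dots$ form a \emph{ring class}. Informally, $d$ describes the ring except that, within each layer, every vertex needs to be listed before the next one around the cycle.

A substructure of $R_n$ with no complete layer is represented by $d$: list the layers in order, and list each layer cyclically, starting after a missing vertex. If $k\ge3$ then the interaction graph of $d$ is a $k$-cycle, so deleting a track leaves a path class with $k-1$ tracks.

For graphs, the rings with two tracks are matchings or complements of matchings between two sets, each a clique or an independent set. The stacked paths of \cite{FV} are rings with four tracks. Longer rings are modeled on the chain circuits of \cite{AL} and on the sums of cycles in grid classes studied by Bevan, Brignall, and Ru\v{s}kuc~\cite{BBR}. All rings are multichainable in the sense of Pouzet~\cite{Pou}. For permutations, containing arbitrarily long path classes corresponds to the long path property of Jel\'inek, Opler, and Pek\'arek~\cite{JOP}.

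\minisec{Partial well-order}
The following is due to Petkov\v{s}ek~\cite{Pet} in the case of graphs.

\begin{proposition}\label{prop-basis}
Adding a vertex to a structure of lettericity $k$ gives a structure of lettericity at most $k|K|+1$. The class of structures of lettericity at most $k$ is finitely based.
\end{proposition}
\begin{proof}
List the new vertex first with a letter of its own, and append to every other letter the color in which the new vertex sees it. It follows that the minimal structures of lettericity greater than $k$ are represented by words over finitely many decoders. They form an antichain, which is finite by Higman's Theorem.
\end{proof}

\minisec{Homogeneous orders}
Consider a linear order on a set of tracks with at least three layers. It is \emph{homogeneous} if the comparison of $(a,i)$ with $(b,j)$ depends only on $a$, $b$, and whether $i<j$, $i=j$, or $i>j$. By Ramsey's Theorem, any order becomes homogeneous on passing to a suitable subset of the layers. Tracks $a$ and $b$ are \emph{interleaved} if the comparison differs in the cases $i<j$ and $i>j$.

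\begin{proposition}\label{prop-homog}
In a homogeneous order, interleaving is an equivalence relation on tracks and each of its classes occupies an interval. Within a class the layers appear one after another, in increasing or in decreasing order.
\end{proposition}
\begin{proof}
If $a$ and $b$ are interleaved then, for $i\ne j$, either $(a,i)<(b,j)$ exactly when $i<j$, or exactly when $i>j$. In the first case $(a,1)<(b,2)<(a,3)$, so both tracks increase, and in the second case both decrease. Transitivity follows by passing through a middle layer.

If $a$ and $b$ are not interleaved, say $(a,i)<(b,j)$ whenever $i\ne j$. This also holds for $i=j$, because $(b,2)$ lies between $(b,1)$ and $(b,3)$. Thus one track precedes the other entirely, and the remaining claims follow.
\end{proof}

\section{The Obstructions}\label{sec-obstructions}

\begin{proposition}\label{prop-obstruct}
Every ring class is a minimal class of unbounded lettericity. A path class with $k\ge4$ tracks contains a structure of lettericity $k$.
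\end{proposition}
\begin{proof}
Suppose that all members of a ring or path class with decoder $d$ have representations over $m$ letters. By Ramsey's Theorem there is a representation of three full layers in which each track has a single letter and the order is homogeneous. At least two colors occur from any track to the next, so these tracks are interleaved. Hence all tracks are interleaved. After reversing the representation if necessary, the layers appear in increasing order, and so the decoder of the representation agrees with $d$ on the letters of the tracks.

In a ring, let $(a,i)$ be the first vertex of its layer. Then $e(a,b)=d(a,b)$ for all $b\ne a$, which is false for $b=a-1$. In a path class, two tracks with the same letter interact with the same other tracks. This is impossible when $k\ge4$, so $m\ge k$.

Finally, a proper subclass of a ring class omits some $R_n$, so each of its members has fewer than $n$ complete layers. Deleting these leaves a structure represented by $d$, and Proposition~\ref{prop-basis} bounds the lettericity.
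\end{proof}

In a finitely based class, any long induced cycle of interacting letters yields a ring.

\begin{proposition}\label{prop-twist}
Let $s\ge3$, and suppose that the minimal nonmembers of $\C$ have at most $s$ vertices. Suppose that every word of length at most $s$ over a decoder $d$ represents a member of $\C$. If the interaction graph of $d$ has an induced cycle of length greater than $s$, then $\C$ contains a ring class.
\end{proposition}
\begin{proof}
Identify the cycle with $\Z_k$. Put $e(a,a+1)=d(a,a+1)$ and $e(a+1,a)=\overline{d(a,a+1)}$, and let $e$ agree with $d$ on nonconsecutive pairs. This defines rings $R_n$. Any $s$ vertices of $R_n$ contain no complete layer, so they are represented by $d$. Hence $R_n\in\C$.
\end{proof}

\section{Local Griddings}\label{sec-local}

Throughout this section, $\C$ is a class that contains no ring class, and $G$ is the ultraproduct of a sequence $G_1,G_2,\ldots\in\C$ with respect to a nonprincipal ultrafilter. We write $V$ for its vertex set. By \L o\'s's Theorem, every finite substructure of $G$ lies in $\C$. A set or relation is \emph{internal} if it is an ultraproduct of sets or relations on the $G_i$. In an internal linear order, every nonempty internal set has a least and a greatest element.

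We call an internal set \emph{tame} if it has an internal representation over a finite alphabet. If the finite subsets of an internal set have bounded lettericity, then it is tame. Indeed, it avoids the finitely many minimal nonmembers given by Proposition~\ref{prop-basis}, and hence so do almost all of its factors.

A \emph{spot} is an ultrafilter of the Boolean algebra of internal subsets of $V$. We say that a spot \emph{lies in} each of its members. The spots form a compact space, in which the internal sets give a basis of clopen sets. The \emph{type} of a nonprincipal spot $p$ is the function $\tau:V\to K$ such that $p$ lies in $\{x: c(v,x)=\tau(v)\}$ for every $v$.

Here is our version of the sum-or-slice alternative. The digraph in its proof is a relative of the conflict and orientation digraphs of \cite{AL,BBR}.

\begin{lemma}\label{lem-local}
Given finitely many types, there is a tame set in which all nonprincipal spots of these types lie.
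\end{lemma}
\begin{proof}
Let the types be $\tau_1,\dots,\tau_m$. For a finite set $F\subseteq V$ put
\[
U_i(F)=\{x\notin F: c(v,x)=\tau_i(v)\text{ for all }v\in F\},\qquad U(F)=U_1(F)\cup\dots\cup U_m(F).
\]
These sets are internal, and every nonprincipal spot of type $\tau_i$ lies in $U_i(F)$. Fix $F_0$ so that the sets $U_i(F_0)$ are disjoint. For $x\in U(F_0)$, let $i(x)$ be the index of the set containing $x$, and give $x$ the letter $\ell(x)=(i(x),\tau_1(x),\dots,\tau_m(x))$. There are at most $B=m|K|^m$ letters. This labeling need not be internal. Choose a decoder with $d(\ell(v),\ell(x))=\tau_{i(x)}(v)$, and draw an arc $x\to v$ whenever
\[
c(v,x)\ne d(\ell(v),\ell(x)).
\]

Suppose that $U(F)$ has no directed cycle for some $F\supseteq F_0$. Then each finite subset of $U(F)$ can be listed with all arcs pointing forward, and such a list is a representation. Therefore $U(F)$ is tame, as desired.

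Otherwise, every $U(F)$ with $F\supseteq F_0$ contains a shortest directed cycle. There are no further arcs among the vertices of such a cycle. If its length is at least $3$, the letters of two of its vertices therefore interact exactly when the vertices are consecutive. If its length is at least $5$, this forces the letters to be distinct. So its length is at most $\max(4,B)$.

Choose such cycles $Z_1,Z_2,\dots$ with $Z_{j+1}\subseteq U(F_0\cup Z_1\cup\dots\cup Z_j)$. For $v\in Z_j$ and $x$ in a later cycle we have $c(v,x)=\tau_{i(x)}(v)=d(\ell(v),\ell(x))$. Infinitely many of the cycles have the same length, the same sequence of letters, and the same colors within the cycle. Any $n$ of these are the layers of a ring $R_n$. Thus $\C$ contains a ring class, a contradiction.
\end{proof}

\begin{proposition}\label{prop-bags}
For every $m$, there is a partition of $V$ into finitely many internal sets, called \emph{bags}, such that the union of any $m$ bags has an internal representation in which each bag has a single letter.
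\end{proposition}
\begin{proof}
Any $m$ spots lie in a common tame set, by Lemma~\ref{lem-local} and because finitely many vertices can be added to a tame set. The $m$th power of the space of spots is compact, so there are finitely many tame sets such that any $m$ vertices lie in one of them. Take as bags the atoms of the Boolean algebra generated by the letter classes of these sets.
\end{proof}

Call two spots $p$ and $q$, possibly equal, \emph{adjacent} if there are no sets $Y\in p$ and $W\in q$ such that $c(y,w)$ is constant over distinct $y\in Y$ and $w\in W$. A principal spot is adjacent to no spot.

Adjacency is easy to recognize inside a tame set $U$ with a given internal representation. A nonprincipal spot $p$ lying in $U$ has a letter. It also has a \emph{cut} $\gamma$, where $u$ is below $\gamma$ if $p$ lies in $\{x:x>u\}$, and above $\gamma$ otherwise. If $Y\subseteq U$ belongs to $p$ and $u$ is below $\gamma$, then the least element of $Y$ greater than $u$ is still below $\gamma$. Thus $Y$ is cofinal below $\gamma$, and similarly it is coinitial above $\gamma$. Consequently:
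\begin{equation}\label{eq-adj}
\parbox{0.8\textwidth}{two nonprincipal spots lying in $U$ are adjacent if and only if they have the same cut and their letters interact.}
\end{equation}
An \emph{interval around} $\gamma$ is an open interval of $U$ with one endpoint on each side of $\gamma$. If an internal set meets every such interval, then some nonprincipal spot with cut $\gamma$ lies in it.

A \emph{box of radius $R$} is a tame set $X$, with an internal representation and a distinguished letter, that satisfies the two conditions below. The class of the distinguished letter is the \emph{center} of the box. A letter is \emph{inner} if it is within distance $R$ of the distinguished letter in the interaction graph.
\begin{enumerate}
\item[(B1)] Either $X$ is a single vertex, or every word over its alphabet occurs in $X$.
\item[(B2)] Every vertex outside $X$ sees the class of each inner letter in one color.
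\end{enumerate}

\begin{proposition}\label{prop-box}
For every $R\ge2$, the set $V$ is covered by the centers of finitely many boxes of radius $R$.
\end{proposition}
\begin{proof}
By compactness it suffices to show that each spot $p$ lies in the center of a box. If $p$ is principal, take a single vertex.

Suppose next that $p$ is nonprincipal and adjacent to no spot. For each spot $q$ choose $Y_q\in p$ and $W_q\in q$ with constant color between them. Finitely many of the $W_q$ cover $V$. Intersect the corresponding $Y_q$ with $Y_p\cap W_p$. The result is an infinite box with one letter.

Now suppose that $p$ is adjacent to some spot, possibly itself. Let $D$ be the set of spots within distance $R+1$ of $p$, and apply Proposition~\ref{prop-bags} with $m=2R+3$. We claim that two spots $q,q'\in D$ in the same bag have the same type. They are joined by a walk that uses at most $2R+2$ bags. Given $z\in V$, represent these bags together with the bag of $z$. By \eqref{eq-adj}, $q$ and $q'$ have the same cut in this representation. They also have the same letter, so their types agree at $z$. This proves the claim.

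Thus $D$ has finitely many types, and by Lemma~\ref{lem-local} all of $D$ lies in a tame set $U$. Fix a representation of $U$ in which each letter class is contained in a bag. Let $\gamma$ be the cut of $p$, and let $\Lambda$ be the set of letters that occur in every interval around $\gamma$. We use the letter of $p$ as the distinguished letter of $\Lambda$. For $a\in\Lambda$, let $D_a$ be the nonempty closed set of spots in $U$ with letter $a$ and cut $\gamma$.

Let $a$ be inner. By \eqref{eq-adj}, every spot of $D_a$ is within distance $R$ of $p$. (If $a$ is the letter of $p$, go through a neighbor of $p$.) Hence all spots of $D_a$ have the same type, and none of them is adjacent to a spot outside $U$.

Fix a spot $q$ outside $U$. For each $p'\in D_a$ choose $Y_{p'}\in p'$ and $W_{p'}\in q$ with constant color between them and $W_{p'}\cap U=\emptyset$. Finitely many of the $Y_{p'}$ cover $D_a$. Their union contains all vertices with letter $a$ in some interval around $\gamma$, since otherwise a spot of $D_a$ would lie in its complement. Every vertex in the intersection of the corresponding sets $W_{p'}$ sees this union in one color, because the spots $p'$ have the same type.

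Finitely many of these intersections cover $V\setminus U$, and there are finitely many inner letters. So there is one interval $X$ around $\gamma$ such that each vertex outside $U$ sees each inner letter class of $X$ in one color. Vertices of $U\setminus X$ do so as well, since $X$ is an interval. Shrink $X$ until it contains only letters of $\Lambda$. Each of these letters is cofinal below $\gamma$, so (B1) holds, and $X$ is the required box.
\end{proof}

\section{Characterizing Bounded Lettericity}\label{sec-main}

\begin{theorem}\label{thm-main}
A class has bounded lettericity if and only if it contains no ring class and there is a bound on the number of tracks of the path classes it contains.
\end{theorem}
\begin{proof}
The conditions are necessary by Proposition~\ref{prop-obstruct}. For the converse, suppose that $\C$ contains no ring class and no path class with $n\ge2$ tracks, but has members $G_1,G_2,\dots$ whose lettericities tend to infinity. Then the vertex set $V$ of their ultraproduct is not tame.

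Cover $V$ by the centers of finitely many boxes of radius $n$. By (B1), the interaction graph of a box has no induced path on $n$ letters. Hence all letters in the component of the distinguished letter are inner. Discard the letters of the other components, which do not interact with these. We obtain tame sets $X_1,\dots,X_r$ covering $V$ such that every vertex outside $X_j$ sees each letter class of $X_j$ in one color.

Assign each vertex to the first $X_j$ containing it. List the vertices by $j$, and for each $j$ in the order of $X_j$. Label a vertex by $j$, by its letter in $X_j$, and by the colors in which it sees the letter classes of $X_1,\dots,X_{j-1}$. This is an internal representation of $V$ over a finite alphabet, a contradiction.
\end{proof}

We now specialize to permutations. By the encoding of \cite{AABRV}, the members of a geometric grid class are given by words over a finite alphabet, in such a way that the relative position of two entries is determined by their letters and their order in the word. So a geometrically griddable class has bounded lettericity as a class of four-colored structures. Conversely, a representation of a permutation also represents its inversion graph, so bounded lettericity implies geometric griddability by the theorem of \cite{AFKLVZ} quoted in the introduction.

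\begin{corollary}\label{cor-perm}
A permutation class is geometrically griddable if and only if it contains no ring class and there is a bound on the number of tracks of the path classes it contains.
\end{corollary}

For permutations the obstructions have a familiar shape. Apply Proposition~\ref{prop-homog} to the orders by position and by value. The two families of interleaving classes are the columns and rows of a monotone gridding, with each track in one cell. Two tracks interact exactly when they share a column or a row.

A path class with $k\ge3$ tracks is therefore the geometric grid class of a matrix whose $k$ nonempty cells form a path that turns at every cell. In a ring with two tracks, the tracks must share a cell, since otherwise the color within a layer would be one of the colors between layers. These rings are thus the sums of $21$ and the skew sums of $12$, which are the obstructions of Huczynska and Vatter.

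\section{Finitely Based Classes}\label{sec-closing}

A sufficiently long path must return to the same box several times. Inside a box every word is available, so we have some freedom to reconnect the path there. We use this freedom to make a cycle without creating any new small substructure, in the manner of the closing lemmas of dynamics.

\begin{theorem}\label{thm-closing}
A finitely based class has bounded lettericity if and only if it contains no ring class.
\end{theorem}
\begin{proof}
Let the minimal nonmembers of $\C$ have at most $s$ vertices, where $s\ge3$. By Theorem~\ref{thm-main}, it suffices to derive a contradiction from the assumption that $\C$ contains no ring class but contains path classes with arbitrarily many tracks.

\medskip\noindent\emph{A path that returns to a box.}
Let $G_i$ be the structure of $(12\cdots i)^i$ in a path class of $\C$ with $i$ tracks, and let $G$ be the ultraproduct of the $G_i$. For every $N$, $G$ contains the structure of the infinite word $(12\cdots N)(12\cdots N)\cdots$ over some path decoder $\delta$.

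Put $R=2s+3$, cover $V$ by the centers of finitely many boxes of radius $R$, and take $N$ large. After passing to an infinite set of layers, each track lies in one center. So there are tracks $i_1<i_2<i_3$, pairwise more than $R+1$ apart, in the center of the same box $X$. Let $\Lambda$ be the interaction graph of this box. Passing to an infinite set of layers again, we may assume the following.
\begin{itemize}
\item Each track is either \emph{outside}, meaning disjoint from $X$, or \emph{inside}, meaning contained in one letter class of $X$.
\item The color in which a vertex of an outside track sees an inner letter class depends only on the track and the letter.
\item The order of $X$ is homogeneous on the inside tracks.
\end{itemize}
Two colors occur between consecutive tracks, and only one between other pairs of tracks. Hence two inside tracks are consecutive if and only if they are interleaved and their letters interact. Moreover, a track next to a track with an inner letter is inside.

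A \emph{strand} is a maximal sequence of consecutive inside tracks. The tracks of a strand are all interleaved. If there are at least four of them, their letters are therefore distinct and form an induced path of $\Lambda$. The strand of $i_2$ extends at least $R+1$ tracks in each direction. Write $x_j$ for the letter of track $i_2+j$ in this strand.

\medskip\noindent\emph{The two sides.}
Let $Z=\{x_{-s},\dots,x_s\}$, and let the \emph{core} consist of $Z$ and its neighbors in $\Lambda$. The core is connected and lies within distance $s+1$ of $x_0$. A letter $x_j$ is in the core only if $|j|\le s+1$.

The letters $x_{-s-2}$ and $x_{s+2}$ lie in different components of $\Lambda$ minus the core. Otherwise, take a shortest path from $x_{-s-1}$ to $x_{s+1}$ with interior outside the core. Together with $Z$ it forms an induced cycle of length greater than $s$, and (B1) and Proposition~\ref{prop-twist} give a ring class in $\C$. Call the component of $x_{s+2}$ the \emph{front}, and call the remaining letters outside the core the \emph{back}. No front letter interacts with a back letter.

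Let $P^+$ be the sequence of tracks that starts at $i_2+s+2$ and stops just before the next track with a core letter. Such a track exists because of $i_3$, and it lies in a later strand. Define $P^-$ in the same way, going backward from $i_2-s-2$. Each of these two \emph{pieces} contains an outside track, and its two end tracks are inside, with letters adjacent to the core. The piece $P^+$ has a front end and $P^-$ has a back end.

If one of the pieces has an end on each side, keep only that piece. Otherwise keep both, so that one has two front ends and the other has two back ends.

A \emph{run} is a maximal sequence of consecutive inside tracks of a kept piece. The letters of a run all lie on one side. Shorten each kept piece at both ends until, in each end run, the end track is the only one whose letter is adjacent to the core. This does not change the sides of the ends. An end run leads from a letter within distance $s+2$ of $x_0$ to a letter that is not inner, so it has more than $s$ tracks.

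\medskip\noindent\emph{Reconnecting the ends.}
Give each run a sign $\varepsilon=+1$ or $-1$, according as its layers increase or decrease in the order of $X$. Also give each run a real \emph{height}, so that on each side the heights are distinct and respect the order of the interleaving classes in $X$. Runs in the same interleaving class may be ordered arbitrarily. No letter of one such run interacts with a letter of another, since their tracks are not consecutive.

The heights on the two sides can be chosen independently. We choose them so that each front end run has the same height as one back end run, and so that no other two runs have equal heights. (When there are two ends on each side, they are paired in order.) For each of these pairs, take a shortest path in $\Lambda$ between the letters of the two end tracks with interior in the core. For each interior letter of this path create a new \emph{connecting track}, which has that letter, the height of the pair, and sign $+1$. The kept and connecting tracks are now arranged in a single cycle of length greater than $s$.

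We define colors on the pairs $(a,t)$, where $a$ is one of these tracks and $t$ is a nonzero real. Only sets of pairs with distinct values of $|t|$ will be considered. Connecting tracks count as inside.
\begin{enumerate}
\item[(1)] If both tracks are inside, apply the decoder of $X$ to their letters, ordering the two vertices lexicographically by (height, $\varepsilon t$).
\item[(2)] If one track is outside and the other is connecting, use the color in which the outside track sees the class of the connecting track's letter.
\item[(3)] If one track is outside and neither is connecting, apply $\delta$, ordering the two vertices by $t$.
\end{enumerate}

Any finite set of vertices on kept tracks can be realized in $G$ by placing them on their own tracks, in distinct layers ordered by $t$. This is clear for pairs covered by (3). For pairs covered by (1), there is nothing to check unless the letters interact. In that case the two vertices are on the same side, and their lexicographic order agrees with the order of $X$.

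\medskip\noindent\emph{Small substructures.}
We claim that every set $Y$ of at most $s$ of the new vertices induces a member of $\C$. Let $Y_0$ consist of the vertices of $Y$ that can be reached from a vertex of $Y$ on a connecting track by steps between inside vertices of $Y$ with interacting letters. The letters of $Y_0$ are within distance $2s$ of $x_0$, so they are inner.

Realize $Y\setminus Y_0$ on the kept tracks in $G$, as above. By (B1), we can realize $Y_0$ on other vertices of $X$, with the correct letters and in the lexicographic order of (1). It remains to check the color between $y\in Y_0$ and $z\in Y\setminus Y_0$. If $z$ is inside, then the two letters do not interact, so they determine the color. If $z$ is outside, then the color is determined by the track of $z$ and the inner letter of $y$. In both cases it is the color that we prescribed, which proves the claim.

\medskip\noindent\emph{The ring.}
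Two tracks that are not consecutive on our cycle have only one color between them. For kept tracks this is inherited from $\delta$. For a connecting track it follows from (1) and (2), the choice of heights, the shortening of the pieces, and the minimality of the connecting paths. For consecutive tracks $a$ and $b$ there is a sign $\varepsilon_{ab}$ such that the color from $(a,t)$ to $(b,t')$ takes two different values, according to the sign of $t-\varepsilon_{ab}t'$. Within a track, the color depends only on the sign of $t-t'$.

Now order the vertices by $|t|$, and give $(a,t)$ the letter $(a,\operatorname{sgn}t)$. This is a representation. Distinct letters $(a,\sigma)$ and $(b,\sigma')$ interact precisely when $a$ and $b$ are consecutive and $\sigma=\varepsilon_{ab}\sigma'$. The interaction graph is thus a double cover of our cycle, so it has an induced cycle of length greater than $s$. By the claim, every word of length at most $s$ over this decoder represents a member of $\C$. Proposition~\ref{prop-twist} gives a ring class in $\C$, the desired contradiction.
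\end{proof}

\begin{corollary}\label{cor-decide}
Given a finite set of forbidden induced subgraphs, it is decidable whether the class they define has bounded lettericity. Given a finite basis, it is decidable whether a permutation class is geometrically griddable.
\end{corollary}
\begin{proof}
Let the forbidden structures have at most $s$ vertices. The class contains a given ring or path class if and only if it contains the structure with $s$ full layers. For each $n$ there are finitely many ring and path classes with $n$ tracks, so we can test them all, for $n=2,3,\dots$ in turn.

If a ring class is found, the lettericity is unbounded. Suppose instead that we reach an $n$ such that no ring class has been found and no path class with $n$ tracks is present. Then there is no ring class with more tracks either, so the lettericity is bounded by Theorem~\ref{thm-main}. By Theorem~\ref{thm-closing} and Proposition~\ref{prop-obstruct}, one of these two events occurs.
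\end{proof}

\section{Uncountably Many Minimal Classes}\label{sec-circle}

We now show that Theorem~\ref{thm-main} needs its paths. Fix an irrational $\alpha\in(0,1/3)$. Call a finite subset $X$ of the circle $\mathbb{R}/\Z$ \emph{generic} if no two of its points differ by an integer multiple of $\alpha$. Let $\Gamma(X)$ be the graph on $X$ that joins points at distance less than $\alpha$, and let $\C_\alpha$ be the class of these graphs. Irrationality plays a similar role in the work of Angel and Spinka~\cite{AS} on random graphs on circles.

\begin{theorem}\label{thm-circle}
The classes $\C_\alpha$ are distinct minimal classes of unbounded lettericity. All but countably many of them contain no ring class.
\end{theorem}
\begin{proof}
Given $k$ and $n$, consider the points $a\alpha+(jk+a)\eta$ for $a\in[k]$ and $j\in[n]$. Here $\eta>0$ is small and is chosen to make the set generic. List the points by $jk+a$ and label them by $a$. Since $\alpha$ is irrational, the adjacency of two points is determined by their labels unless the labels differ by $1$, in which case it is determined by which point comes first. Thus $\C_\alpha$ contains a path class with $k$ tracks for every $k$, and so has unbounded lettericity.

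Consider a subclass that omits a graph $\Gamma(Y)$. This graph is unchanged by small movements of the points of $Y$. Hence there is an $\epsilon>0$ such that each member of the subclass is $\Gamma(X)$ for a generic set $X$ that misses an arc of length $\epsilon$. After a rotation, this arc is $J=[0,\epsilon)$.

There is an $M$ such that for every point $z$, one of $z,z+\alpha,\dots,z+M\alpha$ lies in $J$. Let $\varphi(z)$ be the first that does, so that $\varphi(z)=\varphi(z+\alpha)$ for $z\notin J$. Cut the circle into finitely many half-open arcs, each shorter than $\alpha$, so that $J$ is a union of arcs and $\varphi$ is a translation on each arc. These arcs do not depend on $X$. Order $X$ by $\varphi$, which is injective on $X$ by genericity, and label $x$ by the arcs containing $x-\alpha$, $x$, and $x+\alpha$.

Let $x,y\in X$. If $y$ shares an arc with neither $x-\alpha$ nor $x+\alpha$, then the labels determine whether $x$ and $y$ are adjacent. If $y$ shares an arc with $x+\alpha$, they are adjacent exactly when $\varphi(y)<\varphi(x+\alpha)=\varphi(x)$. If $y$ shares an arc with $x-\alpha$, then $x-\alpha\notin J$, and they are adjacent exactly when $\varphi(y)>\varphi(x-\alpha)=\varphi(x)$. So the subclass has bounded lettericity, and $\C_\alpha$ is minimal.

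Since $\alpha<1/3$, the cliques of $\Gamma(X)$ are the subsets of $X$ that lie in an arc of length less than $\alpha$. By averaging, there is always a clique with at least $\alpha|X|$ vertices. If the points are almost equally spaced, no clique has more than $\alpha|X|+2$. Hence $\C_\alpha$ determines $\alpha$. Finally, a ring class contained in $\C_\alpha$ equals $\C_\alpha$ by minimality, and there are only countably many ring classes.
\end{proof}

\section{Concluding Remarks}

\noindent{\bf Growth rates below $4$.}
A path class of permutations with $k\ge3$ tracks is a monotone grid class, since geometric and monotone grid classes coincide when the row-column graph is a forest~\cite{AABRV}. By Bevan's theorem~\cite{Bev}, its growth rate is the square of the spectral radius of that graph, namely $4\cos^2(\pi/(k+2))$. Corollary~\ref{cor-perm} therefore shows that a permutation class of lower growth rate less than $4$, finitely based or not, is geometrically griddable if and only if it contains no ring class.

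\minisec{Bounds}
Because our proofs use compactness, they give no explicit bound on the lettericity in Theorem~\ref{thm-main} or on the running time in Corollary~\ref{cor-decide}.

\begin{problem}
Suppose that a class defined by forbidden structures with at most $s$ vertices contains a ring class. How many tracks may the smallest such ring need?
\end{problem}

\minisec{The other minimal classes}
By Theorem~\ref{thm-main}, a minimal class of unbounded lettericity is either a ring class or the union of the path classes it contains. We have not classified those of the second kind. The examples of Section~\ref{sec-circle} suggest that they should be described in terms of minimal dynamical systems.

\end{document}
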